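# The optimal exceptional sets in the Looman–Menchoff theorem, and pointwise pseudoholomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a continuous function whose partial derivatives exist outside a set $N$, and suppose that $u_{\bar z}=P\in L^1_{\rm loc}$ almost everywhere. We determine exactly which sets $N$ force $u$ to be a weak solution of $\bar\partial u=P$: those whose compact subsets all have zero continuous analytic capacity. We also prove a Looman–Menchoff theorem for pseudoholomorphic curves of an arbitrary continuous almost complex structure. There every exceptional set of Hausdorff dimension less than $1$ is allowed, and a line is not.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be open. We write $u_z=\frac12(u_x-iu_y)$ and $u_{\bar z}=\frac12(u_x+iu_y)$ for pointwise derivatives, and $\bar\partial u$ for the distributional derivative. An almost-everywhere condition on pointwise derivatives includes their existence almost everywhere.

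### Previous results

Coffman, Pan and Zhang [CPZ, Theorem 2.6] proved the following inhomogeneous form of the Looman–Menchoff theorem. Suppose that $u$ is continuous, that $u_x,u_y$ exist outside a **countable** set, and that $u_{\bar z}\in L^p_{\rm loc}$ with $2\le p<\infty$. Then $u\in W^{1,2}_{\rm loc}$, and $u\in C^{0,1-2/p}_{\rm loc}$ if $p>2$. The main point is the identity $\bar\partial u=u_{\bar z}$.

The strongest earlier result of this kind that I know for continuous functions is due to Fesq [F], extending Cohen [Co]. In the form given by Cufí and Verdera [CV], it says that $\bar\partial u=u_{\bar z}$ if $u_{\bar z}\in L^1_{\rm loc}$ and the partial derivatives exist outside a **countable union of closed sets of finite length**.

Arbitrary exceptional sets of $\sigma$-finite length are allowed in Besicovitch's theorem [B] and in divergence theorems such as [J]. Those results require control of difference quotients in all directions, not only along the axes. Tolstov [Tv] and Sindalovskii [S] weakened the continuity hypothesis, a different direction that we do not pursue.

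For pseudoholomorphic curves, [CPZ] treats fibered almost complex structures on $\mathbb R^4$, for which the system is triangular. The regularity theory for general continuous structures starts from an a priori Sobolev hypothesis [IS]. Removability of polar sets for more regular structures is studied in [GR].

### New results

The *continuous analytic capacity* $\alpha(K)$ of a compact set $K$ is the supremum of $|f'(\infty)|=|\lim_{z\to\infty}zf(z)|$ over all $f\in C_0(\mathbb C)$ that are holomorphic off $K$ and satisfy $|f|\le1$. Call an arbitrary set **$\alpha$-null** if all its compact subsets have $\alpha=0$. For a continuous map $u$, put
$$
S(u)=\Big\{z:\ \limsup_{\mathbb R\ni t\to0}\frac{|u(z+t)-u(z)|+|u(z+it)-u(z)|}{|t|}=\infty\Big\}.
$$
If $u_x,u_y$ exist outside $N$, then $S(u)\subset N$.

**Theorem A.**

1. *Let $u:\Omega\to\mathbb C$ be continuous, with $u_{\bar z}=P$ a.e. for some $P\in L^1_{\rm loc}(\Omega)$. If $S(u)$ is $\alpha$-null, in particular if $u_x,u_y$ exist outside an $\alpha$-null set, then $\bar\partial u=P$. If moreover $P\in L^p_{\rm loc}$ with $1<p<\infty$, then $u\in W^{1,p}_{\rm loc}$, and $u\in C^{0,1-2/p}_{\rm loc}$ when $p>2$.*
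2. *If $N\subset\Omega$ is not $\alpha$-null, there is a continuous $u\notin W^{1,1}_{\rm loc}(\Omega)$ whose partial derivatives exist outside $N$ and which satisfies $u_{\bar z}=0$ a.e.*

Part 1 is the main result. Part 2 is easy, and shows that the class of exceptional sets cannot be enlarged at all.

Every set of $\sigma$-finite length is $\alpha$-null [B]. So Theorem A removes the word "closed" from Fesq's hypothesis, and it contains both the Looman–Menchoff theorem and Besicovitch's theorem. This is a gain even in dimension zero: by Baire's theorem, a dense $G_\delta$ set is never covered by countably many closed sets of finite length, although it can have Hausdorff dimension $0$. Theorem A also covers sets of non-$\sigma$-finite length, such as suitable Cantor sets of zero analytic capacity [MTV]. To my knowledge it is new even for $P=0$.

The method also applies to systems that have no distributional formulation for merely continuous maps.

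**Theorem B.** *For $1<p<2$ and $n\ge1$ there is $k=k(p,n)>0$ with the following property. Let $u:\Omega\to\mathbb C^n$ be continuous, with $\mathcal H^{2-p}(S(u))=0$ and*
$$|u_{\bar z}|\le k|u_z|+g\quad\text{a.e.},\qquad 0\le g\in L^p_{\rm loc}(\Omega).$$
*Then $u\in W^{1,p}_{\rm loc}(\Omega)$.*

**Theorem C.**

1. *Let $J$ be a continuous almost complex structure on a smooth manifold $M$. Let $u:\Omega\to M$ be continuous, with partial derivatives outside a set of Hausdorff dimension less than $1$, and suppose that $u_y=J(u)u_x$ a.e. Then $u\in W^{1,q}_{\rm loc}$ for all $q<\infty$. If $J$ is smooth, then $u$ is smooth.*
2. *The dimension bound is sharp. There are a half-plane $\Omega\supset\mathbb R$, a continuous almost complex structure $J$ on $\Omega\times\mathbb C^3$, and a continuous map $u:\Omega\to\Omega\times\mathbb C^3$ that is $C^1$ and $J$-holomorphic off $\mathbb R$, but is not in $W^{1,1}$ near any point of $\mathbb R$.*

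The classical proof of the Looman–Menchoff theorem applies Baire's theorem to the set where $u$ is not holomorphic. That argument breaks down when the exceptional set is residual in it. We instead prove a Hardy inequality for functions that are small on horizontal and vertical lines through a closed set (Section 3). By duality, this lets us approximate the defect $\bar\partial u-u_{\bar z}$ by distributions supported on compact subsets of $S(u)$ (Section 4).

Several ingredients are borrowed. The corner argument in Lemma 3 goes back to Looman and Menchoff. Lemma 1 is a version of the two-constants theorem, and Lindelöf-type arguments already appear in this subject in [S]. Localizing $\bar\partial u$ by test functions is Vitushkin's idea. The use of Caccioppoli inequalities with $p<2$ to remove singularities follows Iwaniec and Martin [IM].

## 2. Quoted results

Let $\mathcal Cg=\frac1{\pi z}*g$. For compactly supported distributions, $\bar\partial\mathcal Cg=\mathcal C\bar\partial g=g$. We use two theorems of Tolsa, and only in Lemma 5. The constants are absolute.

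**(T1)** If the sets $K_j$ and their union are compact, then $\alpha(\bigcup_jK_j)\le C\sum_j\alpha(K_j)$. See [T2].

**(T2)** If $g\in C_c^\infty(\mathbb C)$ and $s>0$, then $\alpha(\{|\mathcal Cg|\ge s\})\le C\|g\|_1/s$. This holds even for the larger analytic capacity $\gamma$. See [T1] and [T3, Proposition 4.16 and Theorem 6.1].

For $1<p<\infty$, the Beurling transform $\mathcal S=\partial\mathcal C$ is bounded on $L^p(\mathbb C;\mathbb C^n)$, with norm $b_p\ge1$ [AIM, Chapter 4]. Write $|Df|=|f_z|+|f_{\bar z}|$. If $k\le1/(2b_p)$ and $f\in W^{1,p}$ has compact support, it follows that
$$
|f_{\bar z}|\le k|f_z|+g\ \text{ a.e.}\quad\Longrightarrow\quad\|Df\|_p\le C_{p,n}\|g\|_p. \tag{2.1}
$$
If $k\le1$ and $0\le\eta\le1$, then wherever the product rule holds,
$$
|f_{\bar z}|\le k|f_z|+g\quad\Longrightarrow\quad|(\eta f)_{\bar z}|\le k|(\eta f)_z|+\eta g+|f||\nabla\eta|. \tag{2.2}
$$

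## 3. A Hardy inequality

Functions in this section take values in $\mathbb C^n$.

**Lemma 1.** *Let $1\le p<2$, $\theta>0$ and $B=B(0,7/8)$. There is $C_\theta=C(\theta,p,n)$ such that, for every smooth $w$ on $\mathbb C$ and every segment $I\subset\overline{B(0,3/4)}$ of length $1/2$,*
$$
\|w\|_{L^p(B(0,1/2))}\le\theta\|w\|_{L^p(B)}+C_\theta\Big(\|w_{\bar z}\|_{L^1(B)}+\sup_I|w|\Big).
$$

*Proof.* Write $I=\{a+t\omega:0\le t\le\frac12\}$ with $|\omega|=1$, and set
$$
[f]_I=\sup\Big\{\Big|\int_0^{1/2}f(a+t\omega)\phi(t)\,dt\Big|:\ \phi\in C_c^1(0,\tfrac12),\ |\phi'|\le1\Big\}.
$$
We claim that holomorphic $H\in L^p(B)$ satisfy
$$
\|H\|_{L^p(B(0,1/2))}\le\theta\|H\|_{L^p(B)}+C_\theta[H]_I. \tag{3.1}
$$
Otherwise there are $H_j,I_j$ with $\|H_j\|_{L^p(B)}=1$ and $\|H_j\|_{L^p(B(0,1/2))}>\theta+j[H_j]_{I_j}$. Along a subsequence, $H_j\to H$ locally uniformly in $B$ and $I_j\to I$. Then $H\not\equiv0$ and $[H]_I=0$. So $H$ vanishes on $I$, contradicting the identity theorem.

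Now let $g=1_Bw_{\bar z}$. Since $p<2$, we have $\|\mathcal Cg\|_{L^p(B)}\le C\|g\|_1$. For $\zeta\in B$ off the line containing $I$, integration by parts gives
$$
\Big|\int_0^{1/2}\frac{\phi(t)\,dt}{a+t\omega-\zeta}\Big|=\Big|\int_0^{1/2}\phi'(t)\log\Big(t+\frac{a-\zeta}{\omega}\Big)dt\Big|\le C.
$$
By Fubini's theorem, $[\mathcal Cg]_I\le C\|g\|_1$. Apply (3.1) to $H=w-\mathcal Cg$. ∎

**Proposition 2.** *Let $E\subset\mathbb C$ be closed and nonempty, and let $G=\mathbb C\setminus E$. Let $v$ be continuous and compactly supported, and suppose that for some $\lambda$,*
$$
|v(e+t)|,\ |v(e+it)|\le\lambda|t|\qquad(e\in E,\ t\in\mathbb R). \tag{3.2}
$$
*Let $w$ be measurable, with $|w|\le|v|$.*

*(a) Suppose that $\bar\partial w=\sigma$ in $G$, where $\sigma$ is a finite measure with $|\sigma|(E)=0$. Then $\bar\partial w=\sigma$ in $\mathbb C$.*

*(b) For $1<p<2$ there is $k=k(p,n)\in(0,1/(2b_p)]$ with the following property. If $w\in W^{1,p}_{\rm loc}(G)$ and $|w_{\bar z}|\le k|w_z|+g$ a.e. in $G$, with $0\le g\in L^p(\mathbb C)$, then $w\in W^{1,p}(\mathbb C)$. Here the derivatives of $w$ are weak derivatives.*

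*Proof.* In case (a), put $p=1$. Let $d=\operatorname{dist}(\cdot,E)$. In both cases we first prove the Hardy inequality
$$
\int_G|w|^pd^{-p}<\infty. \tag{3.3}
$$
Let $\theta\in(0,\frac12)$ be an absolute constant, to be fixed in Step 3. For $z\in G$, put $r=d(z)$, and let $B_z^-,B_z,B_z^+$ be the discs centred at $z$ with radii $r/2$, $7r/8$, $15r/16$.

*Step 1: a segment on which $v$ is small.* Choose $e\in E$ with $|z-e|=r$. Either the horizontal or the vertical line through $e$ passes within $r/\sqrt2$ of $z$. On that line, let $I$ be the segment of length $r/2$ centred at the point nearest to $z$. Since $\frac12+\frac1{16}=\frac9{16}$, we have $I\subset\overline{B(z,3r/4)}$. By (3.2), $|v|\le2\lambda r$ on $I$.

Since $v$ is continuous, the mollifications $w_\delta$ of $w$ satisfy $\limsup_{\delta\to0}\sup_I|w_\delta|\le2\lambda r$. Apply Lemma 1 to $w_\delta(z+r\,\cdot)$ and let $\delta\to0$. This gives
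$$
r^{-1}\|w\|_{L^p(B_z^-)}\le\theta r^{-1}\|w\|_{L^p(B_z^+)}+C_\theta\Big(r^{2/p-2}|\bar\partial w|(\overline{B_z})+2\lambda r^{2/p}\Big). \tag{3.4}
$$

*Step 2: a common local inequality.* In case (b), apply (2.1) and (2.2) with a cutoff that is supported in $B_z^+$, equals $1$ on $B_z$, and has gradient at most $C/r$. We obtain
$$\|Dw\|_{L^p(B_z)}\le C\big(r^{-1}\|w\|_{L^p(B_z^+)}+\|g\|_{L^p(B_z^+)}\big).$$
By Hölder's inequality and the differential inequality,
$$
r^{2/p-2}|\bar\partial w|(\overline{B_z})\le C_1\big(kr^{-1}\|w\|_{L^p(B_z^+)}+\|g\|_{L^p(B_z^+)}\big),
$$
where $C_1=C_1(p,n)$. Choose $k\le1/(2b_p)$ so that $C_\theta C_1k\le\theta$. This choice does not depend on $\lambda$ or $E$.

In both cases, (3.4) now yields a finite positive measure $\mu$ such that
$$
d(z)^{-p}\int_{B_z^-}|w|^p\le4\theta\,d(z)^{-p}\int_{B_z^+}|w|^p+\mu(B_z^+)\qquad(z\in G). \tag{3.5}
$$
Indeed, all the discs $B_z^+$ that meet $\operatorname{supp}v$ lie in one bounded disc $\Delta$, and for the other discs (3.5) is trivial. So we can take for $\mu$ a constant multiple of $|\sigma|+1_\Delta\,dA$ in case (a), and of $(g^p+1_\Delta)\,dA$ in case (b).

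*Step 3: absorption.* Put $W_\varepsilon=\min(1,d/\varepsilon)^2$ and
$$
A_\varepsilon=\int_G|w|^pd^{-p}W_\varepsilon\le\varepsilon^{-p}\|w\|_p^p<\infty.
$$
Since $d$ is $1$-Lipschitz, the following hold for $z,\zeta\in G$.

- If $|z-\zeta|<d(\zeta)/3$, then $\zeta\in B_z^-$.
- If $\zeta\in B_z^+$, then $d(z)/16\le d(\zeta)\le2d(z)$ and $|z-\zeta|<16\,d(\zeta)$.

Multiply (3.5) by $W_\varepsilon(z)d(z)^{-2}$, integrate over $z\in G$, and use Fubini's theorem. The two facts above give
$$
A_\varepsilon\le C_0\theta A_\varepsilon+C_0\,\mu(\mathbb C)
$$
with an absolute constant $C_0>1$. Fix $\theta=1/(2C_0)$. Then $A_\varepsilon\le2C_0\mu(\mathbb C)$, and letting $\varepsilon\to0$ proves (3.3).

*Step 4: conclusion.* Let $\chi_\varepsilon=\min(1,(d/\varepsilon-1)_+)$. This Lipschitz function vanishes near $E$ and satisfies $|\nabla\chi_\varepsilon|\le2d^{-1}1_{\{0<d<2\varepsilon\}}$ a.e. By (3.3), $\|\,|w||\nabla\chi_\varepsilon|\,\|_p\to0$. Since $w=0$ on $E$, we also have $\chi_\varepsilon w\to w$ in $L^p$.

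In case (a), $\bar\partial(\chi_\varepsilon w)=\chi_\varepsilon\sigma+w\,\bar\partial\chi_\varepsilon\to\sigma$. In case (b), (2.1) and (2.2) show that $\chi_\varepsilon w$ stays bounded in $W^{1,p}(\mathbb C)$, so $w\in W^{1,p}(\mathbb C)$. ∎

For a continuous, compactly supported $u$, define the closed sets
$$
E_\lambda(u)=\{z:\ |u(z+t)-u(z)|,\ |u(z+it)-u(z)|\le\lambda|t|\ \text{ for all }t\in\mathbb R\}.
$$
They are nonempty because $u$ has compact support. Since $u$ is bounded,
$$
\bigcup_{j\ge1}E_j(u)=\mathbb C\setminus S(u). \tag{3.6}
$$

**Lemma 3.** *Let $E\subset E_\lambda(u)$ be closed and nonempty. There is a compactly supported Lipschitz map $L$ such that $v=u-L$ satisfies (3.2), with a larger constant. If $u_x,u_y$ exist a.e., then $v_x=v_y=0$ a.e. on $E$.*

*Proof.* For $a+ib$ and $a'+ib'$ in $E$, compare both values of $u$ with its value at the corner $a'+ib$. This shows that $u|_E$ is $2\lambda$-Lipschitz. Extend $u|_E$ to a Lipschitz map on $\mathbb C$, and multiply by a smooth cutoff equal to $1$ on $\operatorname{supp}u$. The resulting map $L$ equals $u$ on $E$, which gives (3.2).

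A subset of a line has only countably many isolated points. By Fubini's theorem, almost every point of $E$ is therefore an accumulation point of $E$ both horizontally and vertically. At such a point, the partial derivatives of $v$ vanish if they exist. ∎

## 4. Proof of Theorem A

Let $X$ be the space of distributions of the form $\bar\partial f-g$, with $f\in C_0(\mathbb C)$ and $g\in L^1(\mathbb C)$. Give it the norm $\inf(\|f\|_\infty+\|g\|_1)$, where the infimum is over all such representations. Then $X$ is a quotient of $C_0\oplus L^1$ by a closed subspace, so it is a Banach space. Convergence in $X$ implies convergence of distributions, and $X$ is stable under multiplication by test functions.

For $u\in C_c(\mathbb C)$ with $u_{\bar z}\in L^1$, define the *defect*
$$T[u]=\bar\partial u-u_{\bar z}\in X.$$
We have $T[\phi u]=\phi T[u]$ for smooth $\phi$, and $T[L]=0$ for Lipschitz $L$.

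**Lemma 4 (moving the defect).** *Let $u$ be as above, and let $E\subset E_\lambda(u)$ be closed and nonempty. Then $T[u]$ lies in the closure in $X$ of the subspace*
$$\{\phi T[u]:\phi\in C_c^\infty(\mathbb C\setminus E)\}.$$

*Proof.* Let $\ell\in X^*$ annihilate this subspace. By the Hahn–Banach theorem, it suffices to show that $\ell(T[u])=0$. There are a finite measure $\nu$ and a function $h\in L^\infty$ such that
$$
\ell(\bar\partial f-g)=-\int f\,d\nu-\int gh\,dA.
$$
After scaling, we may assume $|h|\le1$.

Take $v=u-L$ from Lemma 3, so that $T[u]=T[v]$. Put
$$w=hv,\qquad\sigma=v\,\nu+hv_{\bar z}\,dA.$$
The measure $\sigma$ is finite, and $|\sigma|(E)=0$ by Lemma 3. For every $\phi\in C_c^\infty(\mathbb C)$,
$$
\ell(\phi T[u])=\ell(T[\phi v])=-\int\phi v\,d\nu-\int h\,(\phi v_{\bar z}+v\phi_{\bar z})\,dA=\langle\bar\partial w-\sigma,\phi\rangle.
$$
Hence $\bar\partial w=\sigma$ off $E$. By Proposition 2(a), $\bar\partial w=\sigma$ on $\mathbb C$. So $\ell(\phi T[u])=0$ for every test function $\phi$. Take $\phi=1$ near $\operatorname{supp}u$. ∎

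**Lemma 5.** *If $K$ is compact, $\alpha(K)=0$, and $T\in X$ is supported in $K$, then $T=0$.*

*Proof.* We may assume $K\neq\emptyset$. For each test function $\phi$, the distribution $\phi T$ satisfies the same hypotheses. So it suffices to prove $\langle T,1\rangle=0$.

After multiplying by a cutoff, write $T=\bar\partial f-g$ with $f$ and $g$ compactly supported. The function $F=\mathcal CT=f-\mathcal Cg$ is holomorphic off $K$, and $F'(\infty)=\langle T,1\rangle/\pi$. It is not known to be continuous across $K$, so we modify it on a set of small capacity.

The set $K$ has zero area, since otherwise $\mathcal C1_K$ would show that $\alpha(K)>0$. Choose $\psi_j\in C_c^\infty$ with $0\le\psi_j\le1$, equal to $1$ near $K$, supported within distance $1/j$ of $K$, and with $\|\psi_jg\|_1\le4^{-j}$.

If $\chi$ is smooth and vanishes near $K$, then $\chi T=0$. Hence
$$\mathcal C(\chi g)=\chi f-\mathcal C(f\chi_{\bar z})$$
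has a representative in $C_0(\mathbb C)$. Put $g_j=(\psi_j-\psi_{j+1})g$, so that $\|g_j\|_1\le2\cdot4^{-j}$. We obtain functions
$$
f_j=\mathcal Cg_j\in C_0,\qquad H_m=f-\mathcal C((1-\psi_m)g)\in C_0.
$$
Since $\mathcal C(\psi_jg)\to0$ locally uniformly off $K$,
$$
F=H_m-\sum_{j\ge m}f_j\quad\text{on }\mathbb C\setminus K.
$$

Fix $m\ge1$ and put $M=1+\|H_m\|_\infty$. For $j\ge m$, consider the compact set $K_j=\{|f_j|\ge M2^{-j}\}$. The Cauchy transforms of the mollifications of $g_j$ converge uniformly to $f_j$. Therefore (T2) gives
$$
\alpha(K_j)\le C\,2^{-j}/M.
$$
Also $|f_j(z)|\le\|g_j\|_1/(\pi\operatorname{dist}(z,\operatorname{supp}g_j))$, so $K_j$ lies within distance $1/j+2^{-j}$ of $K$. It follows that $K'=K\cup\bigcup_{j\ge m}K_j$ is compact. By (T1), $\alpha(K')\le C2^{-m}/M$.

Let $\tilde f_j$ be $f_j$ followed by the nearest-point retraction onto the closed disc of radius $M2^{-j}$ about $0$. The function $\tilde F=H_m-\sum_{j\ge m}\tilde f_j$ belongs to $C_0$, is bounded by $2M$, and equals $F$ off $K'$. Hence
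$$
|F'(\infty)|\le2M\,\alpha(K')\le C\,2^{-m},
$$
with $C$ absolute. Let $m\to\infty$. ∎

**Proof of Theorem A(1).** For $\psi\in C_c^\infty(\Omega)$, we have $S(\psi u)\subset S(u)$ and $T[\psi u]=\psi(\bar\partial u-P)$. So we may assume that $u\in C_c(\mathbb C)$, and we must show that $T[u]=0$.

Fix $\varepsilon>0$ and put $u_0=u$. We choose $\phi_j\in C_c^\infty(\mathbb C\setminus E_j(u))$ inductively so that $u_j=\phi_ju_{j-1}$ satisfies
$$
\|T[u_j]-T[u_{j-1}]\|_X<\varepsilon2^{-j}.
$$
This is possible by Lemma 4. Indeed, $u_{j-1}$ is $u$ times a bounded Lipschitz function, so $E_j(u)\subset E_\lambda(u_{j-1})$ for some $\lambda$.

The defects $T[u_j]$ converge in $X$ to some $T_\infty$ with $\|T[u]-T_\infty\|_X\le\varepsilon$. The limit is supported in the compact set $K=\bigcap_j\operatorname{supp}\phi_j$. By (3.6), $K\subset S(u)$, so $\alpha(K)=0$. Lemma 5 gives $T_\infty=0$. Since $\varepsilon$ was arbitrary, $T[u]=0$.

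The $W^{1,p}$ statement follows from $\psi u=\mathcal C\bar\partial(\psi u)$ and the boundedness of $\mathcal S$. The Hölder statement follows from Morrey's embedding. ∎

**Proof of Theorem A(2).** Choose a compact set $K\subset N$ with $\alpha(K)>0$. We may assume that $K$ has zero area. Otherwise, replace it by a compact subset of positive finite $\mathcal H^{3/2}$ measure. By Frostman's lemma, this subset carries a nonzero positive measure with $\mu(B(z,r))\le r^{3/2}$. Its Cauchy transform is continuous, so the subset still has $\alpha>0$.

Take $u\in C_0(\mathbb C)$ holomorphic off $K$, with $u'(\infty)\ne0$. Then $u_{\bar z}=0$ a.e. If $u$ were in $W^{1,1}_{\rm loc}(\Omega)$, Weyl's lemma would make it entire, contradicting Liouville's theorem. ∎

## 5. Systems and pseudoholomorphic curves

**Proof of Theorem B.** Take $k$ from Proposition 2(b). By (2.2), we may assume that $u\in C_c(\mathbb C;\mathbb C^n)$ and $g\in L^p(\mathbb C)$.

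Fix $\varepsilon\in(0,1)$. Cover $S(u)$ by open discs $B(a_i,r_i)$ with $\sum r_i^{2-p}<\varepsilon$, and put
$$
\eta(z)=\inf_i\ \min\big(1,(|z-a_i|/r_i-1)_+\big).
$$
Passing to the limit from finite minima gives $\eta\in W^{1,p}_{\rm loc}$ and $\|\nabla\eta\|_p^p\le4\pi\varepsilon$. The set $\{\eta\ne1\}$ has area at most $4\pi\varepsilon$, and $\eta$ vanishes on an open set containing $S(u)$.

Let $f=\eta u$, and let $Z$ be the closed set of points that have no neighbourhood on which $f\in W^{1,p}$. Then $Z\cap S(u)=\emptyset$.

Off $Z$, the weak derivatives of $f$ obey the product rule a.e. To see this, take representatives of $f$ and $\eta$ that are locally absolutely continuous on almost every line parallel to an axis. By continuity, the identity $f=\eta u$ holds at every point outside $Z$ of almost every such line, and we can differentiate it a.e. So (2.2) gives
$$
|f_{\bar z}|\le k|f_z|+g+|u||\nabla\eta|\quad\text{a.e. off }Z. \tag{5.1}
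$$

Suppose that $Z\ne\emptyset$. By (3.6) and Baire's theorem, there are a disc $\Delta$ centred at some $z_0\in Z$ and an index $j$ such that $E:=Z\cap\overline\Delta\subset E_j(u)$. Take $L$ and $v=u-L$ from Lemma 3. Choose $\phi\in C_c^\infty(\Delta)$ with $0\le\phi\le1$ and $\phi=1$ near $z_0$, and put
$$
w=\phi\eta v=\phi(f-\eta L).
$$
Then $|w|\le|v|$. Since $\eta L\in W^{1,p}(\mathbb C)$, we have $w\in W^{1,p}_{\rm loc}(\mathbb C\setminus E)$. By (5.1) and (2.2), $|w_{\bar z}|\le k|w_z|+\tilde g$ a.e. off $E$, where
$$
\tilde g=g+|u||\nabla\eta|+|D(\eta L)|+|v||\nabla\phi|\in L^p.
$$
Proposition 2(b) gives $w\in W^{1,p}(\mathbb C)$. Thus $f\in W^{1,p}$ near $z_0$, a contradiction.

Hence $Z=\emptyset$. Now (2.1) and (5.1) give
$$
\|D(\eta u)\|_p\le C\big(\|g\|_p+\|u\|_\infty\,\varepsilon^{1/p}\big).
$$
As $\varepsilon\to0$, we have $\eta u\to u$ in $L^p$. Therefore $u\in W^{1,p}$. ∎

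**Proof of Theorem C(1).** Fix $z_0\in\Omega$ and $q\in(2,\infty)$. Choose $p\in(1,2)$ such that $2-p$ exceeds the dimension of the exceptional set. Choose coordinates in $\mathbb C^n$ near $u(z_0)$ in which $J(u(z_0))$ is multiplication by $i$. The equation gives
$$
u_{\bar z}=\tfrac i2\,(J(u)-i)(u_z+u_{\bar z})\quad\text{a.e.}
$$
Since $J\circ u$ is continuous, on a small disc about $z_0$ we have $|u_{\bar z}|\le\delta|u_z|$ a.e., where $\delta=\min(k(p,n),1/(2b_q))$. By Theorem B, $u\in W^{1,p}_{\rm loc}$ on that disc.

Write $u_{\bar z}=Au_z$ on the disc, where $A$ is a measurable complex matrix with $\|A\|\le\delta$, and extend $A$ by zero. For a test function $\phi$ supported in the disc, $f=\phi u$ satisfies
$$
(\mathrm{Id}-A\mathcal S)f_{\bar z}=\phi_{\bar z}u-\phi_zAu\in L^p\cap L^q.
$$
The Neumann series for $(\mathrm{Id}-A\mathcal S)^{-1}$ converges on both $L^p$ and $L^q$. Hence $f_{\bar z}\in L^q$, and $f\in W^{1,q}$.

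For smooth $J$, solutions of class $W^{1,q}_{\rm loc}$ with $q>2$ are smooth [MS, Appendix B.4]. ∎

## 6. A line is not removable

We prove Theorem C(2). We first construct a continuous map $U:\mathbb C\to\mathbb C^3$ that vanishes for $y\le0$, is $C^1$ for $y>0$, and satisfies
$$
\lim_{y\downarrow0}\ \sup_x\frac{|U_{\bar z}|}{|U_z|}=0,\qquad\int_0^\varepsilon|U_z(x+iy)|\,dy=\infty\quad(x\in\mathbb R,\ \varepsilon>0). \tag{6.1}
$$
The construction adds rapid spirals in orthogonal directions, in the manner of Nash.

**Construction.** We define integers $N_l$ and smooth $2\pi$-periodic unitary frames $(a_l(x),b_l(x),c_l(x))$ of $\mathbb C^3$. Start with $N_0=1$ and the standard frame. For $l\ge1$, choose $N_l$ so large that
$$
N_l\ge(l+1)^2N_{l-1},\qquad N_l\ge\sqrt l\,\big(\|a'_{l-1}\|_\infty+\|b'_{l-1}\|_\infty\big),\qquad N_le^{-N_l/N_{l-1}}\le2^{-l}. \tag{6.2}
$$
Then set
$$
a_l=\frac{\sqrt l\,a_{l-1}+e^{iN_lx}b_{l-1}}{\sqrt{l+1}},\qquad b_l=c_{l-1},\qquad c_l=\frac{-a_{l-1}+\sqrt l\,e^{iN_lx}b_{l-1}}{\sqrt{l+1}}.
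$$
This is again a unitary frame, and $b_l\perp b_{l-1}$.

Put $V_l=a_l/\sqrt{l+1}$. For $y>0$, define $U=V_0+\sum_{l\ge1}U_l$, where
$$
U_l=e^{-N_ly}(V_l-V_{l-1})=\frac{e^{iN_lz}b_{l-1}(x)-l^{-1/2}e^{-N_ly}a_{l-1}(x)}{l+1}.
$$

**Continuity.** Summation by parts gives
$$
U=(1-e^{-N_1y})V_0+\sum_{l\ge1}\big(e^{-N_ly}-e^{-N_{l+1}y}\big)V_l.
$$
This is a convex combination, each of whose weights tends to $0$ as $y\downarrow0$. Since $|V_l|=(l+1)^{-1/2}$, it follows that $U\to0$ uniformly as $y\downarrow0$. So $U$ extends continuously by zero to $y\le0$.

**Derivatives.** Put $m_l=N_le^{-N_ly}/(l+1)$. By the second condition in (6.2),
$$
|(U_l)_{\bar z}|\le l^{-1/2}m_l,\qquad\big|(U_l)_z-im_le^{iN_lx}b_{l-1}\big|\le l^{-1/2}m_l.
$$
In particular, $U$ is $C^1$ for $y>0$.

Suppose that $1/N_{j+1}<y\le1/N_j$ with $j\ge2$. The other two conditions in (6.2) give
$$
m_j\ge\frac{N_j}{e(j+1)}\ge\frac{(j+1)N_{j-1}}e,\qquad\sum_{l<j}m_l\le N_{j-1},\qquad\sum_{l\ge j+2}m_l\le1.
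$$
Hence $\sum_{l\ne j,j+1}m_l\le6m_j/j$. Using $b_j\perp b_{j-1}$, we get
$$
|U_{\bar z}|\le Cj^{-1/2}(m_j+m_{j+1}),\qquad|U_z|\ge\big(2^{-1/2}-Cj^{-1/2}\big)(m_j+m_{j+1}).
$$
This proves the first assertion in (6.1). The second follows from
$$
\int_{1/N_{j+1}}^{1/N_j}m_j\,dy\ge\frac1{2e(j+1)}.
$$

**The almost complex structure.** Let $u(z)=(z,U(z))\in\mathbb C^4$. Use the Hermitian product that is antilinear in its second argument. For $y>0$, define the antilinear operator
$$
Q(z)\xi=\frac{\langle u_z,\xi\rangle}{|u_z|^2}\,u_{\bar z},
$$
and put $Q=0$ for $y\le0$. By (6.1), $Q$ is continuous, and $\|Q\|<1$ on $\Omega=\{y<y_0\}$ for some $y_0>0$. Therefore
$$
J(\zeta,w)=(\mathrm{Id}+Q(\zeta))\,i\,(\mathrm{Id}+Q(\zeta))^{-1}
$$
is a continuous almost complex structure on $\Omega\times\mathbb C^3$.

Off $\mathbb R$, we have $u_x=(\mathrm{Id}+Q)u_z$ and $u_y=(\mathrm{Id}+Q)(iu_z)$. Hence $u_y=J(u)u_x$ there. By (6.1), $u$ is not in $W^{1,1}$ near any real point. ∎
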